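\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\newcommand{\Pl}{\mathbb P^1}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ty}[1]{\mathrm{#1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Zariski $K3$ surfaces with generic periods}
\author{Claude}
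\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all supersingular $K3$ surfaces of Artin invariant $\le 4$ in characteristics $5$ and $7$, and of Artin invariant $\le 3$ in characteristic $13$, are Zariski surfaces. For every $p\ge 5$, we determine the Artin invariants $\sigma\ge 2$ for which the generic supersingular $K3$ surface is a purely inseparable cover of degree $p$ of a rational surface with rational singularities.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, the ground field $k$ is algebraically closed of characteristic $p$.

A non-rational surface $X$ is a \emph{Zariski surface} if there is a purely inseparable dominant rational map $\mathbb P^2\dashrightarrow X$ of degree $p$. By Shioda~\cite{Shioda}, a Zariski $K3$ surface is \emph{supersingular}, that is, its N\'eron--Severi lattice has rank $22$. The discriminant of this lattice is then $-p^{2\sigma(X)}$, where $1\le\sigma(X)\le 10$ is the \emph{Artin invariant}~\cite{Artin}.

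Katsura and Sch\"utt~\cite[Question 1.2]{KS} asked whether every supersingular $K3$ surface is a Zariski surface. This holds for $p=2$, and for $p=3$, $\sigma\le 6$, by Rudakov and Shafarevich~\cite{RS2}. It holds for $p=5$, $\sigma\le 3$ by Pho and Shimada~\cite{PS}. Katsura and Sch\"utt proved it for $\sigma\le 2$ when $p\not\equiv 1 \bmod 12$, and gave further examples with $\sigma\le 3$. Recently Zou~\cite{Zou} proved unirationality for all $\sigma\le 9$, by a method that is not designed to give a parametrization of degree $p$.

In this paper we look for the pairs $(p,\sigma)$ for which the whole family of Artin invariant $\sigma$ consists of Zariski surfaces. \emph{We assume $p\ge 5$ from here on.} The two main results are Theorems~\ref{thm:exist} and~\ref{thm:class}.

\begin{theorem}\label{thm:exist}
A supersingular $K3$ surface $X$ is a Zariski surface in each of the following cases:

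{\rm (1)} $p=5$ or $7$, and $\sigma(X)\le 4$;

{\rm (2)} $p=13$ and $\sigma(X)\le 3$.
\end{theorem}

The second result needs two definitions.

\begin{definition}
A \emph{quotient} of a $K3$ surface $X$ is a finite purely inseparable morphism $\pi:X\to Y$ of degree $p$ onto a normal surface. We call it \emph{mild} if $Y$ is a rational surface with only rational singularities.
\end{definition}

Taking $p$-th powers and $p$-th roots of function fields, one sees that $X$ is a Zariski surface exactly when it has a quotient with $Y$ rational.

\begin{definition}
Let $\td(X)$ be the least transcendence degree over $\F_p$ of an algebraically closed subfield of $k$ over which $X$ is defined. A supersingular $K3$ surface satisfies $\td(X)\le\sigma(X)-1$ (see \S\ref{sec:NS}). We call it \emph{generic} if equality holds.
\end{definition}

\begin{theorem}\label{thm:class}
For a generic supersingular $K3$ surface $X$ of Artin invariant $\sigma\ge 2$, the two conditions below are equivalent.
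\begin{itemize}
\item[{\rm (i)}] Either $p\in\{5,7\}$ and $\sigma\le 4$, or $p=13$ and $\sigma\le 3$, or $p\not\equiv 1\bmod 12$ and $\sigma=2$.
\item[{\rm (ii)}] $X$ has a mild quotient.
\end{itemize}
\end{theorem}

Thus Theorem~\ref{thm:exist} and the theorem of Katsura and Sch\"utt account for all families with $\sigma\ge2$ that mild quotients can reach. We do not exclude rational quotients with non-rational singularities; see Question~\ref{q}.

\begin{example}
Let $p=13$, and let $c$ be transcendental over $\F_{13}$. The elliptic $K3$ surface
$$
y^2=x^3+c\,t^5(t-1)\,x+t(t-1)^8
$$
is generic of Artin invariant $2$. It is birational to the pull-back by $s=t^{13}$ of the rational elliptic surface
$$
y^2=x^3+c\,s(s-1)\,x+s(s-1)^2 .
$$
If we first insert into the latter a fiber of multiplicity $13$ at a generic position, then the pull-back becomes generic of Artin invariant $3$. These assertions are proved in \S\ref{sec:exist}.
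\end{example}

Frobenius pull-backs of rational elliptic surfaces with a section were studied by Katsura~\cite{Katsura}, and the effect of inseparable base change on multiple fibers by Katsura and Ueno~\cite{KU}. The idea of raising the Artin invariant by passing to torsors goes back to Artin~\cite{Artin}, and was developed in~\cite{Liedtke, BL}. Our contribution to the construction is to show that the position of a tame multiple fiber survives the pull-back as a modulus of the $K3$ surface.

\medskip
In \S\ref{sec:fol} we bound a cohomology group attached to a foliation on a $K3$ surface. In \S\ref{sec:NS} we recall results of Ogus, and compare this group with the Artin invariant. Theorems~\ref{thm:exist} and~\ref{thm:class} are proved in \S\ref{sec:exist} and \S\ref{sec:class}, respectively.

\section{Foliations on $K3$ surfaces}\label{sec:fol}

Let $\pi:X\to Y$ be a quotient of a $K3$ surface. The derivations that kill $k(Y)$ form a saturated invertible subsheaf $\FF=\OO_X(-A)$ of $T_X$. Contraction with a non-zero $2$-form identifies $\FF$ with the sheaf of $1$-forms that vanish on $\FF$. We obtain an exact sequence
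\begin{equation}\label{eq:omega}
0\to \OO_X(-A)\to\Omega^1_X\to\OO_X(A).
\end{equation}
The canonical bundle formula of~\cite{RS1} reads
\begin{equation}\label{eq:can}
\pi^*K_Y\sim (p-1)A.
\end{equation}
A curve is \emph{invariant} if $\FF$ is tangent to it. The last assertion of the next lemma is a form of the Camacho--Sad formula~\cite{CS}.

\begin{lemma}\label{lem:curves}
{\rm (1)} If a $(-2)$-curve $C$ is not invariant, then $AC\ge 2$.

{\rm (2)} Let $E$ be the sum of the curves in a connected $ADE$-configuration of invariant $(-2)$-curves. Then $AC\ge EC$ for each component $C$ of $E$. If equality holds for all $C$, then the configuration has type $A_{m-1}$ with $p\mid m$.
\end{lemma}

\begin{proof}
In (1), the map from $\FF|_C$ to the normal bundle of $C$ is non-zero, so $-AC\le -2$.

In (2), the non-zero map $\FF|_C\to T_C$ has $AC+2$ zeros. It vanishes at each of the $EC+2$ points where $C$ meets another component. This gives the inequality.

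Suppose that equality holds for all $C$. At a node $xy=0$ of $E$, a generator of $\FF$ has the form $ax\partial_x+by\partial_y$ with $a,b$ units. At a smooth point $x=0$ of $E$, it has the form $ax\partial_x+b\partial_y$ with $b$ a unit. Hence~\eqref{eq:omega} gives a map $\OO_X(E-A)\to\Omega^1_X(\log E)$ whose residues vanish nowhere. Since $E$ is a tree of rational curves, $\OO_X(E-A)|_E$ is trivial. We therefore get a section of $\Omega_X^1(\log E)|_E$ with a non-zero constant residue $r_C$ along each $C$. The connecting homomorphism of the residue sequence on $C$ yields
$$
\sum\nolimits_{C'} r_{C'}\,(C'C)=0\quad\text{in } H^1(C,\Omega^1_C)=k.
$$
So $p$ divides the determinant of the configuration. As $p\ge5$, the type is as stated.
\end{proof}

For the rest of this section, we assume that $A$ is pseudo-effective. Let
$$
A\equiv P+B
$$
be its Zariski decomposition, with nef part $P$. The support of $B$ is an $ADE$-configuration of $(-2)$-curves. For a connected component $\Gamma$ of the support, let $B_\Gamma$ be the part of $B$ on $\Gamma$, and put $b_\Gamma:=-B_\Gamma^2$. The following is an analogue of McQuillan's description of the negative part for complex foliations (see~\cite[Chapter 8]{Brunella}).

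\begin{proposition}\label{prop:neg}
Each $\Gamma$ is of one of the following kinds.
\begin{itemize}
\item[{\rm (a)}] $\Gamma$ is a chain $C_1,\dots,C_{m-1}$, with $B_\Gamma=\sum (i/m)C_i$ and $b_\Gamma=1-1/m$.
\item[{\rm (b)}] $\Gamma$ has type $A_{m-1}$ with $p\mid m$, the divisor $B_\Gamma$ is reduced, and $b_\Gamma=2$.
\item[{\rm (c)}] $p=5$, $\Gamma$ has type $E_8$, the divisor $B_\Gamma$ is integral, and $b_\Gamma\le 4$.
\end{itemize}
\end{proposition}

\begin{proof}
We write $\pair xy:=-xy$. On a connected $ADE$-configuration, the fundamental weights $\varpi_C$ form the basis dual to the curves $C$. All their coefficients are positive, and in type $A_{m-1}$ they are at least $1/m$. The coefficient of $C$ in $\varpi_C$ is less than $1$ only when $C$ is an end of a chain of type $A$. Note that $B_\Gamma C=AC$ for $C$ in $\Gamma$.

Assume first that all curves of $\Gamma$ are invariant, and let $E$ be their sum. By Lemma~\ref{lem:curves}, $E-B_\Gamma$ is a sum of fundamental weights, and the empty sum gives (b). All coefficients of $E-B_\Gamma$ are less than $1$. So a non-empty sum involves only weights of ends of a chain. A sum of two such weights has a coefficient $\ge1$. Hence there is a single summand, and we get (a).

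Assume next that $\Gamma$ contains a non-invariant curve. Let $E_1,\dots,E_r$ be the connected components of the union of its invariant curves. If $AC=E_iC$ for all $C\subset E_i$, put $B_i:=E_i$. Otherwise choose $C\subset E_i$ with $AC>E_iC$, and put $B_i:=E_i-\varpi_C$, the weight being taken on $E_i$. With $B':=\sum B_i$, we have
\begin{equation}\label{eq:comp}
\pair{B_\Gamma}{C}\le\pair{B'}{C}
\end{equation}
for every invariant $C$ in $\Gamma$. The coefficients of $B_i$ are at most $1$. They are at most $l/(l+1)$ if $E_i$ is a chain of length $l$ and $B_i\ne E_i$.

For a non-invariant $C$, let $m(C)$ be the sum of the coefficients in $B'$ of the neighbors of $C$. By Lemma~\ref{lem:curves}(1), the inequality~\eqref{eq:comp} holds for $C$ if $m(C)\le 2$. If it held for all $C$, then $B'-B_\Gamma$ would be effective. But a non-invariant curve has a negative coefficient in $B'-B_\Gamma$. Therefore $m(C_0)>2$ for some non-invariant $C_0$, which must have three neighbors.

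In type $D$ we have $m(C_0)\le \frac12+\frac12+1$. In type $E$ we have $m(C_0)\le\frac12+\frac23+\frac45<2$, unless $p=5$, $\Gamma$ has type $E_8$, and $B_i=E_i$ is the whole leg of length $4$. In this last case $m(C_0)>2$ forces both other legs to consist of invariant curves, and $m(C_0)\le 13/6$. Hence~\eqref{eq:comp} holds for all $C$ after we replace $B'$ by $B'':=B'+\varpi_{C_0}/6$, where $\varpi_{C_0}$ is taken on $\Gamma$. Since $B_\Gamma$ is effective, $b_\Gamma\le\pair{B_\Gamma}{B''}$. The Cauchy--Schwarz inequality gives
$$
b_\Gamma\le\pair{B''}{B''}=\tfrac12+\tfrac23+2+\tfrac{30}{36}=4 .
$$
Finally, $B_\Gamma$ is integral because $E_8$ is unimodular.
\end{proof}

Let $n_b$ and $n_c$ be the numbers of components of kinds (b) and (c). The proof below adapts the familiar use of Frobenius in vanishing theorems for surfaces (compare~\cite{Ekedahl}).

\begin{proposition}\label{prop:h1}
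If $P^2>0$, then $h^1(A)\le n_b+2n_c$.
\end{proposition}

\begin{proof}
Put $\Delta:=B-\lfloor B\rfloor$, $A_0:=A-\lfloor B\rfloor$ and $A_e:=p^eA_0-\lfloor p^e\Delta\rfloor$. Then $A_e$ is numerically the sum of $p^eP$ and the fractional part of $p^e\Delta$. Let $S$ be the reduced support of $B$. The divisor $G:=pA_e-A_{e+1}$ is supported on $S$, with coefficients between $0$ and $p-1$. So the kernel of $d:F_*\OO_X(G)\to F_*\Omega^1_X(G+S)$ is $\OO_X$, where $F$ is the absolute Frobenius. Twisting by $-A_e$, we obtain an exact sequence
$$
0\to\OO_X(-A_e)\to F_*\OO_X(-A_{e+1})\to F_*\Omega^1_X(S-A_{e+1}).
$$
The last sheaf has no non-zero global sections, by~\eqref{eq:omega} and
$$
(S\pm A-A_{e+1})P=(\pm1-p^{e+1})P^2<0 .
$$
Therefore $H^1(-A_e)\to H^1(-A_{e+1})$ is injective.

A multiple of $P$ is the pull-back of an ample Cartier divisor $H$ by a birational morphism $g:X\to\overline X$. Relative Kawamata--Viehweg vanishing holds for birational morphisms of surfaces in any characteristic~\cite[Theorem 10.4]{Kollar}, and gives $R^1g_*\OO_X(A_e)=0$. Each $A_e$ is one of finitely many classes plus a multiple of $g^*H$, and this multiple tends to infinity. By Serre vanishing and duality, $H^1(-A_e)=0$ for $e\gg0$. Hence $H^1(-A_0)=0$, and
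$$
h^1(A)=h^1(-A)\le h^0(\OO_{\lfloor B\rfloor}(-A_0)).
$$
The divisor $\lfloor B\rfloor$ is the sum of the $B_\Gamma$ of kinds (b) and (c). It contracts to rational singularities, and $A_0$ has degree $0$ on its components. So the right-hand side equals $\chi(\OO_{\lfloor B\rfloor})=-\lfloor B\rfloor^2/2\le n_b+2n_c$.
\end{proof}

\section{N\'eron--Severi lattices and periods}\label{sec:NS}

Let $X$ be a supersingular $K3$ surface, and put $N:=\NS(X)$, $\sigma:=\sigma(X)$. A non-degenerate quadratic form of dimension $2r$ over $\F_p$ is \emph{neutral} if $(-1)^r\det$ is a square. We use the following results of Ogus~\cite{Ogus1, Ogus2}.

\begin{theorem}[Ogus]\label{thm:ogus}
{\rm (1)} We have $N\otimes\Z_p=T_0(p)\oplus T_1$, where $T_0$ and $T_1$ are unimodular, $T_0$ has rank $2\sigma$, and $T_0/pT_0$ is not neutral.

{\rm (2)} The kernel of $c_1:N\otimes k\to H^2_{\rm dR}(X/k)$ has dimension $\sigma$.

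{\rm (3)} The $K3$ surfaces $X'$ with an isometric embedding $N\hookrightarrow\NS(X')$ are parametrized by an algebraic space $S_N$, smooth of dimension $\sigma-1$ over $\F_p$. Every supersingular $K3$ surface of Artin invariant $\le\sigma$ occurs. There is an \'etale period map from $S_N$ to an irreducible $\F_p$-variety, and surfaces with the same period are isomorphic.
\end{theorem}

By (3), we have $\td(X)\le\sigma-1$. Moreover, any two generic surfaces of Artin invariant $\sigma$ become isomorphic after suitable embeddings of their ground fields into a common algebraically closed field. By spreading out, such extensions affect neither being a Zariski surface nor having a mild quotient. We also recall that $\Pic X$ does not change under these extensions. So all divisor classes and elliptic fibrations on $X$ descend to any algebraically closed field of definition.

For a set $\Gamma$ of curves on $X$, let $u(\Gamma)$ be the rank modulo $p$ of its intersection matrix.

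\begin{lemma}\label{lem:rank}
We have $u(\Gamma)\le 22-2\sigma$. The inequality is strict if $\Gamma$ has type $4A_4$ or $16A_1$.
\end{lemma}

\begin{proof}
The quotient of $N/pN$ by its radical is $T_1/pT_1$, of dimension $22-2\sigma$. It is not neutral, because $T_0/pT_0$ is not neutral and $N$ has discriminant $-p^{2\sigma}$. If $u(\Gamma)=22-2\sigma$, then it is isometric to the non-degenerate quotient of the form of $\Gamma$ modulo $p$. An orthogonal sum of four copies of one form is neutral, which proves the second assertion.
\end{proof}

\begin{lemma}\label{lem:lower}
If $\pi:X\to Y$ is a mild quotient, then $h^1(A)\ge\sigma-1$.
\end{lemma}

\begin{proof}
Let $\nu:\widetilde Y\to Y$ be a resolution, and let $L\in pN^\vee\subset N$. The linear form $C\mapsto (L\cdot\pi^*\nu_*C)/p$ on $\Pic\widetilde Y$ takes integer values. Since $\widetilde Y$ is rational, $\Pic\widetilde Y$ is unimodular, so the form is represented by a class $\widetilde M$. This class is orthogonal to the exceptional curves. As $Y$ has rational singularities, $\widetilde M=\nu^*M$ for a line bundle $M$ on $Y$~\cite[\S12]{Lipman}. The classes $L$ and $\pi^*M$ have the same intersection numbers with $\pi^*\Pic Y$, which has finite index in $N$. Hence $L=\pi^*M$.

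Thus $L$ has transition functions that are killed by $\FF$. By~\eqref{eq:omega}, its class in $H^1(\Omega^1_X)$ comes from $H^1(-A)$. By Theorem~\ref{thm:ogus}(2) and $h^0(\Omega^2_X)=1$, the kernel of $N\otimes k\to H^1(\Omega^1_X)$ has dimension at most $\sigma+1$. Since $pN^\vee/pN$ has dimension $2\sigma$, we obtain $h^1(A)=h^1(-A)\ge\sigma-1$.
\end{proof}

The next proposition is a standard specialization argument.

\begin{proposition}\label{prop:spec}
If one generic surface of Artin invariant $\sigma$ is a Zariski surface, then so is every supersingular $K3$ surface $X'$ with $\sigma(X')\le\sigma$ in the same characteristic.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:ogus}(3), $X'$ is the closed fiber of a smooth family over a complete discrete valuation ring whose geometric generic fiber is a Zariski surface. After a finite extension of the fraction field $\kappa$, the function field of the family has a purely inseparable extension $\kappa(x,y)$ of degree $p$. We extend the valuation of the closed fiber to $\kappa(x,y)$. Its residue field $L$ is purely inseparable of degree $\le p$ over $k(X')$.

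The residue field of $\kappa(x)$ has transcendence degree $\le1$ over $k$. By the ruled residue theorem~\cite{Ohm}, $L$ is the function field of $C\times\Pl$ for some curve $C$. Since $L^p\subset k(X')$ and $X'$ has trivial Albanese variety, $C$ is rational. So $L$ is rational, and hence $[L:k(X')]=p$.
\end{proof}

\begin{lemma}\label{lem:torsor}
If $J$ is the Jacobian of an elliptic fibration on $X$, then $\td(X)\le\td(J)+1$.
\end{lemma}

\begin{proof}
The surface $J$ is a supersingular $K3$ surface, and $X$ is given by a class in its Tate--Shafarevich group $\operatorname{Br}(J)$. This group is a quotient of $\G_a(k)$, compatibly with extensions of algebraically closed fields~\cite{Artin, BL}. So $X$ is defined over the algebraic closure of $k_0(a)$, where $k_0$ is a field of definition of $J$ and $a\in k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exist}}\label{sec:exist}

We will use repeatedly that a normal surface with a birational morphism to a surface with rational singularities has rational singularities~\cite[Proposition 1.2]{Lipman}.

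\begin{proposition}\label{prop:halphen}
Let $k_0\subsetneq k$ be algebraically closed. Let $R$ be a rational elliptic surface over the $s$-line, defined over $k_0$, with a section, a non-constant $j$-invariant, and a smooth supersingular fiber over a finite point. Suppose that the minimal model $J$ of its pull-back by $s=t^p$ is a $K3$ surface whose additive fibers are of types $\ty{II}$, $\ty{III}$, $\ty{IV}$ or $\ty{I}_0^*$. Then there is an elliptic $K3$ surface $f:X\to\Pl_t$ over $k$, with Jacobian $J$, such that

{\rm (1)} $J$ and $X$ have mild quotients, and

{\rm (2)} $X$, as a surface over the $t$-line, is not defined over $k_0$.
\end{proposition}

\begin{proof}
Choose $t_0\in k\setminus k_0$, and put $s_0:=t_0^p$, $\tau:=t-t_0$. The fiber $R_{s_0}$ is smooth and ordinary. So the kernel of Frobenius on $R$ over $k[[\tau^p]]$ is $\mu_p$. Let $\mu_p$ act on
\begin{equation}\label{eq:local}
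R\times_{\Pl_s}\operatorname{Spec}k[[\tau]]
\end{equation}
by translation on $R$ and by scaling on $\tau$. The action is free. The quotient is a regular genus one fibration with closed fiber $pF_0$, where $F_0=R_{s_0}/\mu_p$. The normal bundle of $F_0$ is associated with the non-trivial torsor $R_{s_0}\to F_0$, so it has order $p$. Hence this multiple fiber is tame.

For a rational elliptic surface with a section, the map
$$
H^1(k(s),R)\to\bigoplus\nolimits_v H^1(k(s)_v,R)
$$
is surjective~\cite[\S\S5.4, 5.6]{CD}. This includes the $p$-part: the obstruction lies in $H^3(R,\G_m)$, which vanishes for a rational surface. So there is a relatively minimal surface $H\to\Pl_s$ with the above model at $s_0$ that is formally isomorphic to $R$ at all other points. It has Euler number $12$, and the canonical bundle formula gives $K_H\sim-F_0$. By Castelnuovo's criterion, $H$ is rational. It is a Halphen surface of index $p$.

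Let $X$ be the minimal model of the pull-back of $H$ by $s=t^p$. At $t_0$ it is given by~\eqref{eq:local}. Hence it is everywhere formally isomorphic to $J$, and is a $K3$ surface. Let $X\to Y$ be the quotient with $k(Y)=k(H)$, and $J\to Y_J$ the quotient with $k(Y_J)=k(R)$.

\medskip
We prove (1). Over $s_0$ the surface $Y$ is regular, and elsewhere it is formally isomorphic to $Y_J$. So it suffices to treat $Y_J$. Near a semistable fiber, the Weierstrass model of $J$ is the pull-back of that of $R$. Hence $Y_J$ maps birationally to the latter, which has only rational double points.

Suppose that the fiber is additive, and move it to $t=0$. If $x,y$ are Weierstrass coordinates on $R$, then $x/t^{2r}$, $y/t^{3r}$ are minimal Weierstrass coordinates on $J$ for some $r$. So the action of $\mu_p$ that scales $t$ and fixes $x,y$ is regular on the Weierstrass model of $J$ near this fiber. The singularities there are at worst of type $A_1$, $A_2$ or $D_4$, and thus strongly $F$-regular. The rings of invariants are direct summands, so they are strongly $F$-regular~\cite{HH} and have rational singularities~\cite{Smith}. Since $Y_J$ maps birationally to the quotient by $\mu_p$, assertion (1) follows.

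\medskip
We prove (2). Suppose that $f$ comes from $f_0:X_0\to\Pl_t$ over $k_0$. Let $t_*\in k_0$ be a point with smooth supersingular fiber. Choose an affine neighborhood $U\subset\mathbb A^1_{k_0}$ of $t_*$ over which $f_0$ is smooth and has a nowhere vanishing vertical vector field $\partial$. Then
$$
\partial^p=\eta\,\partial,\qquad \eta\in\OO(U),\qquad \eta(t_*)=0 .
$$
Let $D$ be the derivation of $k(X)$ over $k(H)$ with $D(t)=1$. It satisfies $D^p=0$, and it is regular over $U_k\setminus\{t_0\}$. Its existence shows that the Kodaira--Spencer map of $f_0$ vanishes. As $U$ is affine, there is a regular vector field $D_0$ on $f_0^{-1}(U)$, defined over $k_0$, with $D_0(t)=1$. We write
$$
[D_0,\partial]=\beta\,\partial,\qquad D_0^p=\gamma\,\partial,\qquad D=D_0+h\,\partial,
$$
where $\beta,\gamma\in\OO(U)$, and $h\in k(t)$ is regular on $U_k\setminus\{t_0\}$.

The field $\tau D$ generates the action of $\mu_p$ on~\eqref{eq:local}. So it restricts on the fiber over $t_0$ to a vector field $v\neq0$ with $v^p=v$. Therefore $h$ has a simple pole at $t_0$, whose residue $r$ satisfies
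\begin{equation}\label{eq:res}
r^{p-1}\,\eta(t_0)=1 .
\end{equation}
The fields in $k(t)\partial$ commute with each other. Hence Jacobson's formula turns $D^p=0$ into
\begin{equation}\label{eq:pcurv}
\eta\,h^p+\Bigl(\frac{d}{dt}+\beta\Bigr)^{p-1}h+\gamma=0 .
\end{equation}
Choose a non-archimedean absolute value on $k$ that is trivial on $k_0$ and satisfies $|t_0-t_*|<1$. Extend it to $k(t)$ by the Gauss norm. It is trivial on $k_0(t)$, and $d/dt$ does not increase it. So~\eqref{eq:pcurv} gives $|h|^p\le\max(|h|,1)$, that is, $|h|\le1$.

We can write $h=g/((t-t_0)q)$ with $g\in k[t]$, $q\in k_0[t]$ and $q(t_*)\ne0$. Then $|g|\le 1$ and $|q(t_0)|=1$, so $|r|\le1$. But $|\eta(t_0)|<1$, because $\eta(t_*)=0$. This contradicts~\eqref{eq:res}.
\end{proof}

Consider a minimal elliptic surface $y^2=x^3+a_4x+a_6$ over $\Pl$. To each additive fiber we attach the numbers in Table~\ref{tab:fibers}. Here $\alpha$ and $\beta$ are lower bounds for the vanishing orders of $a_4$ and $a_6$, and $w:=e+1-\alpha-\beta$. We have
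\begin{equation}\label{eq:euler}
12\,\chi(\OO)=\deg j+\sum e .
\end{equation}
Pull-back by Frobenius multiplies $\deg j$ by $p$, changes $\ty I_n$ into $\ty I_{pn}$, and replaces $e$ by the remainder $[pe]$ of $pe$ modulo $12$.

\begin{table}[ht]
\begin{tabular}{c|ccccccc}
 & $\ty{II}$ & $\ty{III}$ & $\ty{IV}$ & $\ty I_n^*$ & $\ty{IV}^*$ & $\ty{III}^*$ & $\ty{II}^*$\\ \hline
$e$ & 2&3&4&6&8&9&10\\
$\alpha$ & 1&1&2&2&3&3&4\\
$\beta$ & 1&2&2&3&4&5&5\\
$w$ & 1&1&1&2&2&2&2
\end{tabular}
\medskip
\caption{Additive fibers}\label{tab:fibers}
\end{table}

\begin{table}[ht]
\begin{tabular}{c|c|c|c|c|c}
$p$ & $a_4$ & $a_6$ & fibers of $R$ & fibers of $J$ & $\delta$\\ \hline
$5$ & $cs$ & $(s-1)(s-c')$ & $4\ty I_1,\ \ty{IV}^*$ & $4\ty I_5,\ \ty{IV}$ & $2$\\
$7$ & $cs(s-1)$ & $s(s-1)(s-c')$ & $2\ty I_1,\ 2\ty{II},\ \ty I_0^*$ & $2\ty I_7,\ 2\ty{II},\ \ty I_0^*$ & $2$\\
$13$ & $cs(s-1)$ & $s(s-1)^2$ & $\ty I_1,\ \ty{II},\ \ty{III},\ \ty I_0^*$ & $\ty I_{13},\ \ty{II},\ \ty{III},\ \ty I_0^*$ & $1$
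\end{tabular}
\medskip
\caption{The surfaces $R$ and $J$}\label{tab:R}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $R$ be given by Table~\ref{tab:R}, with its $\delta$ parameters algebraically independent over $\F_p$. Let $k_0$ be the algebraic closure of the field that they generate, and take $k\supsetneq k_0$.

The fibers of $R$ are read off from $4a_4^3+27a_6^2$. The multiplicative ones are of type $\ty I_1$, because they lie over a generic fiber of the separable function $a_4^3/(c^3a_6^2)$. By~\eqref{eq:euler}, $J$ is a $K3$ surface. There is a smooth supersingular fiber at $s=0$ for $p=5$, at $s=c'$ for $p=7$, and at the point where $j=5$ for $p=13$. Let $X$ be the surface given by Proposition~\ref{prop:halphen}.

The fibers of $X$ and of $J$ contain a configuration of type
$$
4A_4+A_2,\qquad 2A_6+D_4,\qquad A_{12}+A_1+D_4
$$
for $p=5,7,13$, respectively. In each case $u=18-2\delta$. On $J$, the zero section and a fiber raise $u$ by $2$. Lemma~\ref{lem:rank} gives
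$$
\sigma(J)\le\delta+1,\qquad \sigma(X)\le\delta+2 .
$$

Let $k'\subset k$ be an algebraically closed field of definition of $J$ or of $X$. The fibration descends to $k'$. At each of $t=0,1,\infty$, the fiber is singular or has $j\in\{0,1728\}$. So these three points, and hence the coordinate $t$, are defined over $k'$. Then so is the function $j(t)$, whose coefficients determine $c^3$ and $c'$. Thus $k'\supset k_0$. In the case of $X$ we have $k'\ne k_0$, by Proposition~\ref{prop:halphen}(2). Consequently
$$
\td(J)\ge\delta,\qquad \td(X)\ge\delta+1 .
$$
It follows that $J$ and $X$ are generic, of Artin invariants $\delta+1$ and $\delta+2$. Both have mild quotients, and Proposition~\ref{prop:spec} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:class}}\label{sec:class}

We first prove (i)$\Rightarrow$(ii). It suffices to treat one generic surface for each pair $(p,\sigma)$. The pairs with $\sigma\ge3$, and the pair $(13,2)$, were obtained in \S\ref{sec:exist}. For $\sigma=2$ and $p\not\equiv1\bmod 12$ we use quotients by $\alpha_p$, following Katsura and Sch\"utt~\cite{KS}.

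Choose $n\in\{3,4\}$ with $p\equiv-1\bmod n$, and a supersingular elliptic curve $E$ over $\overline\F_p$ with an automorphism $\zeta$ of order $n$. The group $G$ generated by $(\zeta,\zeta)$ acts on the Lie algebra of $V_0:=E\times E$ by scalars. The surface $V_0/G$ has tame quotient singularities, not all canonical, a numerically trivial canonical class, and $b_1=0$. Hence it is rational.

Let $V:=V_0/\alpha_p$, where the subgroup $\alpha_p$ is not defined over $\overline\F_p$. Then $G$ acts on $V$, and its generator has eigenvalues $\zeta$ and $\zeta^p=\zeta^{-1}$ on the Lie algebra. So the minimal resolution $X$ of $V/G$ is a $K3$ surface. The morphism $V/G\to V_0^{(p)}/G$ induces a mild quotient of $X$.

The $G$-invariant part of $H^2(V,\Q_\ell)$ has dimension $4$. So there are $18$ exceptional curves, and they form chains of length $\le3$. By Lemma~\ref{lem:rank}, $\sigma(X)\le2$. If $X$ were defined over $\overline\F_p$, then so would be the cyclic cover $V$, and hence the homomorphism $V_0\to V$. Therefore $X$ is generic of Artin invariant $2$.

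\medskip
We now prove (ii)$\Rightarrow$(i). Let $\pi:X\to Y$ be a mild quotient. We keep the notation of \S\ref{sec:fol}, and distinguish four cases.

\medskip
\noindent\emph{Case 1: $A$ is not pseudo-effective.}
By~\eqref{eq:can}, neither is $K_Y$. The surface $Y$ is $\Q$-factorial of Picard number $22$. Its minimal model program~\cite{Tanaka} ends with a Mori fiber space, of Picard number $\le2$. So $X$ contains an $ADE$-configuration of rank $20$. Its corank modulo $p$ is the number of components $A_{m-1}$ with $p\mid m$, which is at most $20/(p-1)$. Lemma~\ref{lem:rank} gives $\sigma\le1+10/(p-1)$, and (i) follows.

\medskip
\noindent\emph{Case 2: either $P^2>0$, or $P=0$ and $h^0(A)>0$.}
We claim that $h^1(A)\le n_b+2n_c$. If $P^2>0$, this is Proposition~\ref{prop:h1}. Otherwise $B$ is the only member of $|A|$. It is integral, so no component is of kind (a), and the Riemann--Roch theorem gives $h^1(A)\le-B^2/2\le n_b+2n_c$.

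Lemmas~\ref{lem:lower} and~\ref{lem:rank} now yield
$$
\sigma-1\le n_b+2n_c,\qquad (p-2)\,n_b+8\,n_c\le22-2\sigma ,
$$
where $n_c=0$ unless $p=5$. Hence $(p-2)(\sigma-1)\le22-2\sigma$, that is,
$$
p(\sigma-1)\le20 .
$$
This implies (i) unless $(p,\sigma)=(5,5)$. In that case $n_c=0$ and $n_b=4$, and the four chains have type $A_4$, with $u=12=22-2\sigma$. This contradicts Lemma~\ref{lem:rank}.

\medskip
\noindent\emph{Case 3: $P=0$ and $h^0(A)=0$.}
The Riemann--Roch theorem and Lemma~\ref{lem:lower} give
$$
\sum b_\Gamma=2h^1(A)+4\ge2\sigma+2 .
$$
If $p=5$, then Proposition~\ref{prop:neg} shows that $b_\Gamma\le\frac23u(\Gamma)$, so $\sigma\le3$ by Lemma~\ref{lem:rank}. If $p\ge7$, it shows that $b_\Gamma\le\frac12u(\Gamma)$, with equality only for type $A_1$. Then $\sigma\le3$, and $\sigma=3$ would require a configuration $16A_1$, which Lemma~\ref{lem:rank} excludes.

It remains to rule out $\sigma=2$ with $p\equiv1\bmod12$ and $p\ge37$. In this situation all components are of kind (a), of types $A_{m_i-1}$ with $m_i<p$. Let $\overline X$ be their contraction. The image of $A$ generates every local class group of $\overline X$, and is torsion of order $n:=\operatorname{lcm}(m_i)$. The associated cyclic cover $V\to\overline X$ is therefore smooth, with trivial canonical bundle.

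The pull-back of $\FF$ to $V$ is generated by a global vector field, on which a generator $g$ of the Galois group $G$ acts by a primitive $n$-th root of unity $\zeta$. A $K3$ surface has no non-zero vector fields~\cite{RS1}, so $V$ is abelian. Since $g$ preserves the $2$-form, its eigenvalues on the Lie algebra are $\zeta$ and $\zeta^{-1}$. Hence, for $0<i<n$, the linear part of $g^i$ differs from the identity by an isogeny. So the eigenvalues of $g$ on $H^1(V,\Q_\ell)$ are primitive $n$-th roots of unity, and $\varphi(n)$ divides $4$.

If $\varphi(n)=4$, then $H^2(V,\Q_\ell)^G$ has dimension $2$. But this dimension equals $22-\sum(m_i-1)$, which is at least $4$ by Lemma~\ref{lem:rank}. So $n\in\{2,3,4,6\}$, and $n$ divides $p-1$. On the Lie algebra of the abelian surface $V/\FF$, the eigenvalues of $g$ are $\zeta^{-1}$ and $\zeta^p=\zeta$. Thus $(V/\FF)/G$ has only rational double points and carries a non-zero $2$-form. It is birational to the rational surface $Y$, a contradiction.

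\medskip
\noindent\emph{Case 4: $P\ne0$ and $P^2=0$.}
Then $P$ is proportional to the fiber class of an elliptic fibration $f:X\to\Pl_t$, and $A$ has degree $0$ on the fibers. Let $J$ be the Jacobian of $f$. There are two possibilities.
\begin{itemize}
\item[(V)] $\FF$ kills $t$. Then $k(Y)=k(X)^p(t)$ is the function field of the Frobenius twist of the generic fiber of $f$.
\item[(H)] $\FF$ does not kill $t$. Then $\FF\to f^*T_{\Pl}$ is an isomorphism along a general fiber, for reasons of degree. There $\FF$ has a generator $D$ with $D(t)=1$, so $\OO_X=\bigoplus_{i<p}\OO_Y\,t^i$. Thus the generic fiber of $f$ is the pull-back by $s=t^p$ of that of $Y\to\Pl_s$.
\end{itemize}
In both cases $Y$ has an elliptic fibration, whose Jacobian $R$ is again a rational surface~\cite[\S5.6]{CD}. In (V) the surface $R$ is a Frobenius pull-back of $J$, and in (H) the surface $J$ is a Frobenius pull-back of $R$.

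Suppose that $j$ is constant. Then either $[pe]=e$ for all singular fibers, or $p\not\equiv1\bmod12$ and $[pe]=12-e$ for all of them. By~\eqref{eq:euler}, the second alternative holds and there are three singular fibers. On $X$ they contain a configuration with $u=\sum(e-2)=18$. So $\sigma=2$, and (i) holds.

Suppose that $j$ is not constant. In (V), put $d:=\deg j(J)$. Then~\eqref{eq:euler} gives
$$
\sum(e-[pe])=12+(p-1)d ,
$$
the sum being over the additive fibers of $J$. If $p\equiv2\bmod3$, the types $\ty{IV}^*$ and $\ty{II}^*$ contribute $4$ and $8$, and they are zeros of $j$ of order at least $1$ and $2$. If $p\equiv3\bmod4$, the type $\ty{III}^*$ contributes $6$, and it is a zero of $j-1728$. No other term is positive. So the sum is at most $4d$ for $p=5$, at most $6d$ for $p=7$, and at most $10d$ for $p\ge11$. This is impossible.

We are left with (H). Put $d:=\deg j(R)\ge1$. Summing over the additive fibers of $R$, we have
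\begin{equation}\label{eq:two}
\sum e=12-d,\qquad \sum[pe]=24-pd .
\end{equation}
The binary forms $a_4$ and $a_6$ defining $R$ are non-zero, of degrees $4$ and $6$. The pairs $(a_4,a_6)$ with given additive types depend on at most $12-\sum(\alpha+\beta-1)$ parameters. The group $\mathrm{GL}_2$ acts on them with finite stabilizers, since $j$ is not constant. Using $\sum w\le\sum\alpha\le4$, we obtain
\begin{equation}\label{eq:count}
\td(J)\le8-\sum(\alpha+\beta-1)=d-4+\sum w\le d .
\end{equation}
We now go through the solutions of~\eqref{eq:two}.

If $p=5$, then $d\le4$. For $d=4$ the only additive fiber is $\ty{IV}^*$. For $d=3$ only the types $\ty{III}$, $\ty I_n^*$, $\ty{III}^*$ can occur, so $\sum w\le\frac13\sum e=3$. Hence $\td(J)\le2$ for every $d$.

If $p=7$, then $d\le3$. For $d=3$ the only additive fiber is $\ty{III}^*$. Hence again $\td(J)\le2$.

If $p\ge11$ and $d\ge2$, then $p=11$, $d=2$, and the only additive fiber is $\ty{II}^*$. So $\td(J)=0$.

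If $p\ge11$ and $d=1$, then $p\le19$ and $\td(J)\le1$. Equality requires $\sum w=\sum\alpha=4$, so that only the types $\ty{II}$, $\ty{III}$, $\ty I_n^*$ occur. Since $d=1$, each of $\ty{II}$ and $\ty{III}$ occurs at most once. As $\sum e=11$, each of the three types occurs exactly once. Then $[2p]+[3p]+6=24-p$, which forces $p=13$.

Since $X$ is generic, Lemma~\ref{lem:torsor} gives $\sigma=\td(X)+1\le\td(J)+2$. Thus $\sigma\le4$ for $p=5,7$, $\sigma\le3$ for $p=13$, and $\sigma=2$ for $p=11,17,19$. This proves (i).\qed

\begin{remark}
In the proof of (ii)$\Rightarrow$(i), genericity was used only in the last paragraph, which concerns $p\le19$. Hence, for $p\ge23$, \emph{every} $K3$ surface with a mild quotient has $\sigma\le2$, and has $\sigma=1$ if $p\equiv1\bmod12$.
\end{remark}

The hypothesis on the singularities of $Y$ is essential in our proof of Lemma~\ref{lem:lower}. We leave the following open.

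\begin{question}\label{q}
Does every generic Zariski $K3$ surface of Artin invariant $\sigma\ge2$ have a mild quotient?
\end{question}

\end{document}
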